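\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{MainThm}}
\newtheorem*{thmB}{Theorem \ref{ThmRepair}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}

\numberwithin{equation}{section}

\begin{document}

\title[The relative Noether bound]{The Dress construction, and the relative Noether bound for non-normal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

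\begin{abstract}
For a finite group $G$ acting linearly on a polynomial ring over a commutative ring $R$, Fleischmann proved the degree bound $\beta(G,V)\le [G:H]\,\beta(H,V)$ for every normal subgroup $H$ of invertible index. The question whether normality can be omitted is known as the baby Noether gap.

We show that it cannot be omitted. For each prime $p$ and each $n>p$ prime to $p$, we construct linear actions over finite local $\Fp$-algebras, with subgroups of index $n$, for which $\beta(G,V)/\beta(H,V)$ is arbitrarily large.

We also show that the bound holds for every subgroup of invertible index, over every $R$, once a regular representation is added on the side of $H$. The original inequality with $R$ restricted to be a field is not decided here. Both proofs use the orbit decomposition of the invariants of a semi-group ring, which also appears in the Dress construction.
\end{abstract}

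\maketitle

\section{Introduction and preliminaries}

For a finite group $G$ acting linearly on a free module $V$ of finite rank over a commutative ring $R$, the Noether number $\beta(G,V)$ is the largest degree needed to generate the invariant ring $\Sym(V)^G$ (Definition \ref{DefBeta}). Noether's bound $\beta(G,V)\le|G|$ was extended from characteristic zero to the case of invertible $|G|$ by Fleischmann (\cite{Fl}) and Fogarty (\cite{Fo}). Fleischmann in fact proved the relative bound
\begin{equation}\label{EqRel}
\beta(G,V)\le[G:H]\,\beta(H,V)
\end{equation}
over an arbitrary $R$, for any {\it normal} subgroup $H$ whose index is invertible (Fact \ref{FactFl}).

For a non-normal subgroup, $(\ref{EqRel})$ is known when $[G:H]!$ is invertible, and when $|G|$ is invertible (see \cite{Sch}, \cite{CD1}). It has been conjectured that the invertibility of $[G:H]$ is enough. This is called the {\it baby Noether gap} (see \cite[\S 3.8]{DK}, \cite{CD1}). In characteristic $p$, it would bound the Noether number of $G$ in terms of that of a Sylow $p$-subgroup.

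In sections \ref{SecMulti} and \ref{SecCounter}, we answer the question negatively in the generality of Fleischmann's theorem. In fact, no function of the index can replace $[G:H]$ in $(\ref{EqRel})$:

\begin{thmA}
Let $p$ be a prime, let $n>p$ be an integer prime to $p$, and let $\gamma>0$. Then there are a finite local $\Fp$-algebra $R$, a free $R$-module $V$ of finite rank and groups $H\le G\le\GL_R(V)$ with the following properties.
\begin{enumerate}
\item[{\rm (i)}] $G=N\rtimes\mathfrak{S}_n$ and $H=N\rtimes\mathfrak{S}_{n-1}$ for a $p$-group $N$. In particular $[G:H]=n$ is invertible in $R$.
\item[{\rm (ii)}] $\beta(G,V)>\gamma\,\beta(H,V)$.
\end{enumerate}
\end{thmA}

For $p=2$ and $n=3$, the group $H$ is a Sylow $2$-subgroup of index $3$. It also follows that, among hypotheses on the index alone, the invertibility of $[G:H]!$ is optimal for $\Fp$-algebras (Corollary \ref{CorSharp}).

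The conjecture is often quoted with $R$ a field. Our rings have nilpotent elements, and {\it we do not decide that special case}. What we prove in its direction is the following bound, in section \ref{SecRepair}. It holds over any $R$, and so in particular over fields.

\begin{thmB}
If $H\le G$ is any subgroup whose index $n$ is invertible in $R$, then
\[ \beta(G,V)\ \le\ (n-1)\,\beta(H,V)+\beta(H,V\oplus RH)\ \le\ n\,\beta(H,V\oplus RH). \]
\end{thmB}

We state the orbit decomposition of Remark \ref{RemDress} in the language of Nakaoka's paper \cite{Na}. There the Dress construction of a Tambara functor is identified with a semi-group ring with coefficients, and is used to define equivariant polynomial rings in which the monomials and the coefficients vary independently. Our proofs involve three coefficient rings. With coefficients $\Z$, we obtain a functional which detects an indecomposable invariant of $\mathfrak{S}_n$. With coefficients in a finite local ring made from this functional, we force all invariants of $H$ of large degree to decompose, while the functional survives. With coefficients $\Sym(V)$, we obtain Theorem \ref{ThmRepair}.

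Some other ingredients are also borrowed. The failure of Noether's bound for modular vector invariants, which lies behind Proposition \ref{PropPhi}, is due to Richman (\cite{Ri}; see \cite{Ry} for symmetric groups). The identity $(\ref{EqBenson})$ is a variant of the one in Benson's version of the Fleischmann--Fogarty proof (\cite[\S 3.8]{DK}). Adding variables to turn module generators into algebra generators is a device used in the non-modular case in \cite{CD2}.

\bigskip

In what follows, rings and monoids are commutative and unitary, and groups are finite. For a graded ring $A$, we write $A_d$ for its part of degree $d$ and $A_+$ for its part of positive degree. If $G$ acts on $A$ and $L\le K\le G$, then $\tr_L^K\colon A^L\rightarrow A^K$ denotes the transfer $a\mapsto\sum_{g\in K/L}ga$.

\begin{dfn}\label{DefBeta}
The {\it Noether number} $\beta(G,V)$ is the infimum of those $d\ge0$ for which the $R$-algebra $\Sym(V)^G$ is generated in degrees at most $d$.
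\end{dfn}

\begin{fact}[\cite{Fl}]\label{FactFl}
Let $R$ be a ring, $V$ a free $R$-module of finite rank, and $G\le\GL_R(V)$ a finite group. If $H$ is a normal subgroup of $G$ and $[G:H]$ is invertible in $R$, then $(\ref{EqRel})$ holds.
\end{fact}

\begin{dfn}
For a $G$-ring $A$ and a $G$-monoid $Q$, let $A[Q]$ be the semi-group ring with the diagonal action. We call the system of rings $K\mapsto A[Q]^K$ $(K\le G)$ the {\it Dress construction} on $Q$ with coefficients $A$.
\end{dfn}

\begin{rem}\label{RemDress}
$\ \ $
\begin{enumerate}
\item Taking the coefficients of representatives $q$ of the $K$-orbits in $Q$, with stabilizers $K_q$, we obtain an additive isomorphism
\[ A[Q]^K\cong\bigoplus_{q}A^{K_q}. \]
For finite $Q$, this is the value at $G/K$ of the Tambara functor $\mathcal{T}_Q\cong\mathcal{T}[\mathcal{P}_Q]$ of \cite{Na}, where $\mathcal{T}$ is the fixed point functor of $A$. We only need the displayed isomorphism, which holds for any $Q$.
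\item If the action on $A$ is trivial, then the orbit sums form an $A$-basis of $A[Q]^K$. In particular $\Fp[Q]^K=\Z[Q]^K/p\,\Z[Q]^K$.
\end{enumerate}
\end{rem}

\section{Some properties of multisymmetric polynomials}\label{SecMulti}

In this section and the next, we fix $p$ and $n$ as in Theorem \ref{MainThm}, and an integer $m\ge1$. Put
\[ k=\Fp,\quad X=\{1,\dots,n\},\quad J=\{1,\dots,m\},\quad \Sigma=\mathfrak{S}_n, \]
and let $\Pi=\mathfrak{S}_{n-1}$ be the stabilizer of $n$. We abbreviate $\tr_\Pi^\Sigma$ to $\tr$. The group $\Sigma$ acts through the second index on
\[ Y=k[\,y_{j,c}\mid j\in J,\ c\in X\,], \]
which is the semi-group ring of the free monoid on $J\times X$. We grade $Y$ by $\mathbb{N}^J$, using the first index. For $S\subseteq J$, a polynomial is {\it multilinear in} $S$ if its multidegree is the characteristic function of $S$. Put
\[ x_S=\prod_{j\in S}y_{j,n}\in Y^\Pi,\qquad \partial_{j,c}=\frac{\partial}{\partial y_{j,c}},\qquad w=\sum_{c\in X}y_{1,c}\in Y^\Sigma. \]

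\subsection{A functional and an ideal}

\begin{prop}\label{PropPhi}
There is a linear map $\varphi\colon Y^\Pi\rightarrow k$ with the following properties.
\begin{enumerate}
\item $\varphi$ vanishes in every multidegree other than $(1,\dots,1)$.
\item $\varphi(ab)=\varphi(a)\,b(0)+a(0)\,\varphi(b)$ for all $a,b\in Y^\Pi$.
\item $\varphi(\tr\,x_J)=1$.
\item The multigraded ideal $\fb=\{b\in Y^\Pi\mid\varphi(\tr(ab))=0\ \text{for all}\ a\in Y^\Pi\}$ satisfies
\[ Y^\Pi=\fb\oplus\bigoplus_{S\subseteq J}k\,x_S. \]
\end{enumerate}
\end{prop}

\begin{proof}
Let $v$ be the integral point with $y_{j,c}=1$ for $c\le p$ and $y_{j,c}=0$ otherwise. Let $v'$ be the point with $y_{j,c}=1$ for $c\in\{1,\dots,p-1,n\}$ and $y_{j,c}=0$ otherwise.

Let $\tilde b$ be a $\Pi$-invariant polynomial over $\Z$, multilinear in some $S\neq\emptyset$. The cycle $(1\,2\cdots p)\in\Pi$ permutes freely the monomials multilinear in $S$ which do not vanish at $v$. Thus $p$ divides $\tilde b(v)$. For $b\in Y^\Pi$ multilinear in $J$, choose such a lift $\tilde b$ by Remark \ref{RemDress}, and put
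\[ \varphi(b)=\tilde b(v)/p\ \bmod p. \]
Two lifts differ by $p$ times an invariant, so this is well-defined. Extend $\varphi$ by zero to the other multidegrees. A product of two multilinear invariants of positive degree has a value at $v$ divisible by $p^2$, which gives (2).

The point $\sigma^{-1}v$ lies in $\Pi v'$ for the $p$ cosets $\sigma\Pi$ with $\sigma(n)\le p$, and lies in $\Pi v$ for the other cosets. Hence
\begin{equation}\label{EqPhiTr}
\varphi(\tr\,b)=(n-p)\,\varphi(b)+b(v')
\end{equation}
for $b$ multilinear in $J$. Since $x_J(v)=0$ and $x_J(v')=1$, we obtain (3).

Let $b\in Y^\Pi$ be multihomogeneous. If $b$ is not multilinear in any $S$, then $b\in\fb$ by (1). If $b$ is multilinear in $J$, then $b-\varphi(\tr\,b)x_J\in\fb$. If $b$ is multilinear in $S\ne\emptyset,J$, then (2) and $(\ref{EqPhiTr})$ give $\varphi(\tr(ab))=a(v')b(v')$ for all $a\in Y^\Pi$ multilinear in $J\setminus S$, and thus $b-b(v')x_S\in\fb$. Finally $x_S\notin\fb$ for every $S$, by (3). This shows (4).
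\end{proof}

The subalgebra $k\oplus\fb$ has finite codimension in the finitely generated algebra $Y^\Pi$, so it is finitely generated by the Artin--Tate lemma. We fix multihomogeneous algebra generators $b_1,\dots,b_r\in\fb$.

\subsection{Witnesses}

We want to distinguish the elements of $\fb$ from the $x_S$ by means of {\it linear} vector fields, namely derivations which send variables to linear forms. For this we adjoin auxiliary variables.

Let $\Omega$ be a finite $\Sigma$-set, to be chosen below. Take two families of {\it auxiliary variables} $(t_\omega)_{\omega\in\Omega}$ and $(t'_\omega)_{\omega\in\Omega}$, and put
\[ P=Y[\,t_\omega,t'_\omega\mid\omega\in\Omega\,],\qquad P'=Y[\,t_\omega^p,(t'_\omega)^p\mid\omega\in\Omega\,]. \]
Thus $P'$ is the common kernel of the derivatives along the auxiliary variables. Let $f\mapsto\bar f$ be the homomorphism $P\rightarrow Y$ which sends these variables to $0$.

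\begin{dfn}\label{DefData}
We define a finite set $\Lambda$. Each $\lambda\in\Lambda$ comes with a $\Sigma$-stable set of variables $Z_\lambda$, an integer $d_\lambda\ge0$, a $\Sigma$-set $E_\lambda$, and forms
\[ g^\lambda_{e,j,c}\in k[Z_\lambda]_{d_\lambda}\qquad(e\in E_\lambda,\ j\in J,\ c\in X) \]
satisfying $\sigma g^\lambda_{e,j,c}=g^\lambda_{\sigma e,j,\sigma c}$ for $\sigma\in\Sigma$. There are two types of elements.
\begin{enumerate}
\item[(I)] One for each generator $b=b_i$. Here $Z_\lambda$ is the set of all $y_{j,c}$, and
\[ d_\lambda=\deg b-1,\qquad E_\lambda=X,\qquad g^\lambda_{e,j,c}=\partial_{j,c}\,b^{(e)}, \]
where $b^{(e)}=\sigma b$ for any $\sigma\in\Sigma$ with $\sigma(n)=e$.
\item[(II)] One for each pair of a $\Sigma$-orbit $O$ of auxiliary variables and an integer $1\le d\le|O|$. Here $Z_\lambda$ consists of $O$ and all $y_{j,c}$, and $d_\lambda=d$. The set $E_\lambda$ consists of the pairs $(\nu,c')$, where $\nu$ is a monomial of degree $d$ in $O$ and $c'\in X$. We put $g^\lambda_{(\nu,c'),j,c}=\nu$ if $c'=c$, and $0$ otherwise.
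\end{enumerate}
Let $M_\lambda$ be the set of monomials of degree $d_\lambda$ in $Z_\lambda$.
\end{dfn}

Since an orbit has at most $n!$ elements, the cardinalities of the $\Sigma$-sets $E_\lambda\times M_\lambda$ have a bound $\kappa$ independent of $\Omega$. We now take $\Omega$ to be the disjoint union of $\kappa$ copies of each transitive $\Sigma$-set. Then for each $\lambda$ we can fix an equivariant injection
\[ E_\lambda\times M_\lambda\ni(e,\mu)\mapsto t^\lambda_{e,\mu} \]
into one of the two families of auxiliary variables, choosing a family which does not meet $Z_\lambda$. The images for different $\lambda$ may overlap.

\begin{dfn}
Let $\fh_\lambda$ be the set of linear vector fields
\[ z'\frac{\partial}{\partial t^\lambda_{e,\nu z}}-z\frac{\partial}{\partial t^\lambda_{e,\nu z'}}, \]
where $e\in E_\lambda$, $z,z'\in Z_\lambda$, and $\nu$ is a monomial of degree $d_\lambda-1$ in $Z_\lambda$. (It is empty if $d_\lambda=0$.) Writing $\langle g,\mu\rangle\in k$ for the coefficient of $\mu$ in $g$, put
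\[ \delta^\lambda_{j,c}=w\sum_{e\in E_\lambda}\sum_{\mu\in M_\lambda}\langle g^\lambda_{e,j,c},\mu\rangle\frac{\partial}{\partial t^\lambda_{e,\mu}}. \]
\end{dfn}

All these vector fields kill $P'$. The set $\fh_\lambda$ is stable under conjugation by $\Sigma$, and $\sigma\delta^\lambda_{j,c}\sigma^{-1}=\delta^\lambda_{j,\sigma c}$.

\begin{claim}\label{ClaimAlpha}
Let $\lambda\in\Lambda$.
\begin{enumerate}
\item If $F\in P$ is killed by $\fh_\lambda$, then there are unique $\alpha_e\in P$ $(e\in E_\lambda)$ such that $\partial F/\partial t^\lambda_{e,\mu}=\alpha_e\mu$ for all $\mu\in M_\lambda$. We have
\begin{equation}\label{EqDelta}
\delta^\lambda_{j,c}F=w\sum_{e}\alpha_e\,g^\lambda_{e,j,c}.
\end{equation}
If $F$ is $\Sigma$-invariant, then $\sigma\alpha_e=\alpha_{\sigma e}$ for all $\sigma\in\Sigma$.
\item Suppose the elements $\alpha_e\in P$ are killed by all $\partial/\partial t^\lambda_{e',\mu}$, and satisfy $\sigma\alpha_e=\alpha_{\sigma e}$ for $\sigma\in\Pi$. Then $F=\sum_{e,\mu}\alpha_e\,\mu\,t^\lambda_{e,\mu}$ is $\Pi$-invariant, is killed by $\fh_\lambda$, and satisfies $(\ref{EqDelta})$.
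\end{enumerate}
\end{claim}

\begin{proof}
In (1), the rational function $\mu^{-1}\partial F/\partial t^\lambda_{e,\mu}$ does not change when one variable in $\mu$ is replaced by another. So it is independent of $\mu$, and we call it $\alpha_e$. Its denominator divides $z^{d_\lambda}$ for every $z\in Z_\lambda$, and $|Z_\lambda|\ge2$. Thus $\alpha_e\in P$. Formula $(\ref{EqDelta})$ follows from the definition of $\delta^\lambda_{j,c}$, and the equivariance follows from the uniqueness. In (2) we have $\partial F/\partial t^\lambda_{e,\mu}=\alpha_e\mu$, from which the assertions follow.
\end{proof}

\begin{dfn}
Let $f\in P'$ and $j\in J$. A {\it $j$-witness} for $f$ is a family $(F_\lambda)_{\lambda\in\Lambda}$ in $P$ such that each $F_\lambda$ is killed by $\fh_\lambda$, and
\begin{equation}\label{EqWitness}
w\,\partial_{j,c}f=\sum_{\lambda\in\Lambda}\delta^\lambda_{j,c}F_\lambda\qquad\text{for all}\ c\in X.
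\end{equation}
It is {\it $\Pi$-invariant} if every $F_\lambda$ is.
\end{dfn}

\begin{prop}\label{PropWitness}
Let $f\in(P')^\Pi$.
\begin{enumerate}
\item If $f$ has a $\Pi$-invariant $j$-witness for some $j$, then $\varphi(\tr\,\bar f)=0$.
\item If $\bar f\in k\oplus\fb$, then $f$ has a $\Pi$-invariant $j$-witness for every $j$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $(F_\lambda)$ is a $j$-witness for $f$, then $(\sigma F_\lambda)$ is one for $\sigma f$. So $(\tr\,F_\lambda)$ is a $j$-witness for $h=\tr\,f$, consisting of $\Sigma$-invariants. Insert $(\ref{EqDelta})$ into $(\ref{EqWitness})$, cancel $w$, and send the auxiliary variables to $0$. The terms of type (II) disappear, and we obtain
\[ \partial_{j,c}\bar h=\sum_{i=1}^r\sum_{e\in X}\bar\alpha_{i,e}\,\partial_{j,c}\,b_i^{(e)}, \]
where $\sigma\bar\alpha_{i,e}=\bar\alpha_{i,\sigma e}$ for $\sigma\in\Sigma$. Multiply by $y_{j,c}$ and sum over $c$. If $d_{ij}$ is the $j$-th degree of $b_i$, Euler's formula gives
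\[ \sum_{c\in X}y_{j,c}\,\partial_{j,c}\bar h=\sum_{i=1}^r d_{ij}\,\tr(\bar\alpha_{i,n}b_i). \]
The left hand side agrees with $\bar h$ in multidegree $(1,\dots,1)$. The right hand side is killed by $\varphi$, since $b_i\in\fb$. Thus $\varphi(\bar h)=0$.

(2) Fix $j$. The elements of $(P')^\Pi$ having a $\Pi$-invariant $j$-witness form a subalgebra. Indeed, if $(F_\lambda)$ and $(F'_\lambda)$ are witnesses for $f$ and $f'$, then $(fF'_\lambda+f'F_\lambda)$ is one for $ff'$.

This subalgebra contains each $b_i$. To see this, apply Claim \ref{ClaimAlpha} (2) to the corresponding $\lambda$ of type (I), with $\alpha_n=1$ and $\alpha_e=0$ for $e\ne n$, and let the other members of the witness be $0$. So it contains $k\oplus\fb$.

It remains to treat $f-\bar f$. By Remark \ref{RemDress}, it suffices to consider the sum $s$ of the $\Pi$-orbit of a monomial $q\in P'$ which involves some auxiliary variable. Let $O$ be the $\Sigma$-orbit of that variable. For $q'\in\Pi q$, let $\nu(q')$ be the product of the distinct variables in $O$ which divide $q'$. Its degree $d$ does not depend on $q'$. For $\lambda=(O,d)$ of type (II), put
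\[ \alpha_{(\nu,c)}=\sum_{q'\in\Pi q,\ \nu(q')=\nu}\partial_{j,c}(q'/\nu). \]
This family is $\Pi$-equivariant. The variables $t^\lambda_{e,\mu}$ lie outside $O$, so they occur in it only through their $p$-th powers. Moreover $\sum_e\alpha_e\,g^\lambda_{e,j,c}=\partial_{j,c}s$. Thus Claim \ref{ClaimAlpha} (2) gives a $\Pi$-invariant $j$-witness for $s$.
\end{proof}

\section{Failure of the relative Noether bound}\label{SecCounter}

This section is devoted to the proof of the following.

\begin{thm}\label{MainThm}
Let $p$ be a prime, let $n>p$ be an integer prime to $p$, and let $\gamma>0$. Then there are a finite local $\Fp$-algebra $R$, a free $R$-module $V$ of finite rank and groups $H\le G\le\GL_R(V)$ with the following properties.
\begin{enumerate}
\item[{\rm (i)}] $G=N\rtimes\mathfrak{S}_n$ and $H=N\rtimes\mathfrak{S}_{n-1}$ for a $p$-group $N$. In particular $[G:H]=n$ is invertible in $R$.
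\item[{\rm (ii)}] $\beta(G,V)>\gamma\,\beta(H,V)$.
\end{enumerate}
\end{thm}

\subsection{The coefficient ring}

We choose the coefficients so that the equations defining a witness become the conditions of invariance under a finite linear group.

\begin{dfn}
Put $R_0=k[\tau_1,\dots,\tau_m]/(\tau_1^2,\dots,\tau_m^2)$, and $\tau_T=\prod_{j\in T}\tau_j$ for $T\subseteq J$. Let $R$ be the $R_0$-algebra
\[ R=R_0\ \oplus\bigoplus_{j\in J,\,\lambda\in\Lambda}(R_0/\tau_jR_0)\,\rho_{j,\lambda}\ \oplus\bigoplus_{j\in J,\,\lambda\in\Lambda}R_0\,\varepsilon_{j,\lambda}\ \oplus\ R_0\,\theta, \]
in which the product of any two of the symbols $\rho_{j,\lambda},\varepsilon_{j,\lambda},\theta$ is zero, except for
\[ \rho_{j,\lambda}\,\varepsilon_{j,\lambda}=\tau_j\theta. \]
\end{dfn}

The product is well-defined since $\tau_j^2=0$. It is associative since any product of three symbols vanishes in either bracketing. The ring $R$ is finite and local, with residue field $k$, and the projection $R\rightarrow R_0$ is a ring homomorphism. The free $R_0$-module $I$ spanned by $\theta$ and the $\varepsilon_{j,\lambda}$ is an ideal with $I^2=0$.

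Consider the following $R$-linear derivations $\xi$ of $R\otimes_kP$:
\begin{align}
&\theta\,w\,\partial/\partial t&&(t\ \text{an auxiliary variable}),\label{Xi1}\\
&\varepsilon_{j,\lambda}\,\delta&&(j\in J,\ \lambda\in\Lambda,\ \delta\in\fh_\lambda),\label{Xi2}\\
&\tau_j\theta\,w\,\partial_{j,c}-\textstyle\sum_{\lambda}\varepsilon_{j,\lambda}\,\delta^\lambda_{j,c}&&(j\in J,\ c\in X).\label{Xi3}
\end{align}
They are linear vector fields with values in $I\otimes P$. Since $I^2=0$, each $1+\xi$ is an automorphism of the graded $R$-algebra $R\otimes P$. Let $N_0$ be the finite group they generate. It is normalized by $\Sigma$, because $\Sigma$ permutes these derivations. Put $\KK=(R\otimes P)^{N_0}$.

\begin{claim}\label{ClaimK}
For $T\subseteq J$, let $\KK_T$ be the set of elements
\begin{equation}\label{EqKT}
f+\sum_{j\notin T}\sum_{\lambda\in\Lambda}\rho_{j,\lambda}F_{j,\lambda},
\end{equation}
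where $f\in P'$, and $(F_{j,\lambda})_\lambda$ is a $j$-witness for $f$ for each $j\notin T$. Then
\[ \KK=\bigoplus_{T\subseteq J}\tau_T\KK_T\ \oplus\ (I\otimes P). \]
\end{claim}

\begin{proof}
Every $\xi$ kills $I\otimes P$. Modulo $I\otimes P$, an element of $R\otimes P$ has a unique expression
\[ \sum_{T\subseteq J}\tau_T\Bigl(f_T+\sum_{j\notin T}\sum_\lambda\rho_{j,\lambda}F_{T,j,\lambda}\Bigr)\qquad(f_T,F_{T,j,\lambda}\in P). \]
It is killed by the derivations $(\ref{Xi1})$ if and only if all $f_T$ lie in $P'$. Assume this. Then $\fh_\lambda$ and $\delta^\lambda_{j,c}$ kill $f_T$, and the images of our element under $(\ref{Xi2})$ and $(\ref{Xi3})$ are respectively
\[ \sum_{T\not\ni j}\tau_T\tau_j\theta\;\delta F_{T,j,\lambda},\qquad\sum_{T\not\ni j}\tau_T\tau_j\theta\Bigl(w\,\partial_{j,c}f_T-\sum_\lambda\delta^\lambda_{j,c}F_{T,j,\lambda}\Bigr). \]
For fixed $j$, the elements $\tau_T\tau_j\theta$ $(T\not\ni j)$ are linearly independent over $k$. The claim follows.
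\end{proof}

\subsection{Invariants of the subgroup}

Since $\Sigma$ acts trivially on $R$, an element $(\ref{EqKT})$ is $\Pi$-invariant if and only if $f$ and all $F_{j,\lambda}$ are. For $j\in J$, put
\[ \fa_j=\{\Phi\in\KK^\Pi\mid\tau_j\Phi=0\}. \]
This is a homogeneous ideal of $\KK^\Pi$. It contains $\tau_j$. It also contains $\tau_jy_{j,n}$, because the zero family is a $j'$-witness for $y_{j,n}$ whenever $j'\ne j$.

\begin{prop}\label{PropProduct}
For any non-empty $S\subseteq J$, we have $\bigcap_{j\in S}\fa_j=\prod_{j\in S}\fa_j$.
\end{prop}

\begin{proof}
If an element lies in the intersection, then so does each of its components in Claim \ref{ClaimK}. So we may treat these components separately. Since $I$ is free over $R_0$, a component in $I\otimes P$ belongs to $\tau_S(I\otimes P^\Pi)$, which is contained in the product. Now consider $\tau_T\Phi$, where $\Phi\in\KK_T^\Pi$ is written as in $(\ref{EqKT})$.

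\smallskip
\noindent{\rm (a)} (the case $S\not\subseteq T$)

Take $j\in S\setminus T$. The equation $\tau_j\tau_T\Phi=0$ forces $f=0$, and $F_{j',\lambda}=0$ for all $j'\ne j$. Thus $\Phi=\sum_\lambda\rho_{j,\lambda}F_{j,\lambda}$. This element lies in $\KK_\emptyset^\Pi$ and is killed by $\tau_j$, so $\Phi\in\fa_j$. If $S\setminus T$ has a second element, the same argument shows $\Phi=0$. Otherwise $S\setminus\{j\}\subseteq T$, and $\tau_T\Phi$ lies in the product.

\smallskip
\noindent{\rm (b)} (the case $S\subseteq T$)

By Proposition \ref{PropPhi} (4), there is $h=\sum_{U\ne\emptyset}a_Ux_U$ with $a_U\in k$, such that $\bar f-h\in k\oplus\fb$. By Proposition \ref{PropWitness} (2), $f-h$ has a $\Pi$-invariant $j$-witness for every $j$. Subtracting witnesses, we see that $h$ has one for every $j\notin T$.

Suppose $j\in U\setminus T$. Then $x_{J\setminus U}$ is killed by all $\partial_{j,c}$ and involves no auxiliary variable. So multiplying a $\Pi$-invariant $j$-witness for $h$ by $x_{J\setminus U}$, we obtain one for $hx_{J\setminus U}$. Proposition \ref{PropWitness} (1) gives
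\[ a_U=\varphi(\tr(h\,x_{J\setminus U}))=0. \]
Hence only subsets $U\subseteq T$ occur in $h$.

It follows that $\partial_{j,c}h=0$ for $j\notin T$, so that $(F_{j,\lambda})_\lambda$ is also a $j$-witness for $f-h$. Choosing $\Pi$-invariant $j$-witnesses for $f-h$ for the remaining $j\in T$, we obtain $\Psi\in\KK_\emptyset^\Pi$ with $\tau_T\Psi=\tau_T(\Phi-h)$. Thus
\[ \tau_T\Phi=\tau_T\Psi+\sum_{\emptyset\ne U\subseteq T}a_U\,\tau_{T\setminus U}\prod_{j\in U}(\tau_jy_{j,n}). \]
Every term belongs to $\prod_{j\in T}\fa_j\subseteq\prod_{j\in S}\fa_j$.
\end{proof}

\subsection{Comparison of the Noether numbers}

The ring $\KK^\Pi$ is the invariant ring of the finite group $N_0\Pi$ on $R\otimes P$, and $R$ is Noetherian. By Noether's finiteness theorem, it is a finitely generated $R$-algebra. Fix $L\ge p$ such that the algebra $\KK^\Pi$ and all its ideals $\fa_j$ are generated in degrees at most $L$.

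\begin{proof}[Proof of Theorem \ref{MainThm}]
Take $m>\gamma$, and let $D\ge1$ be an integer. Let $V$ be the free $R$-module on the variables of $P$ and on new variables $u_{j,i}$ $(j\in J,\ 1\le i\le D)$, which are fixed by $N_0$ and $\Sigma$. Let $N\le\GL_R(V)$ be generated by $N_0$ and the $mD$ substitutions
\begin{equation}\label{EqScale}
u_{j,i}\mapsto(1+\tau_j)\,u_{j,i},
\end{equation}
each of which fixes all other variables. The elements of $N$ are congruent to the identity modulo the maximal ideal of $R$. Hence $N$ is a $p$-group, and $N\cap\Sigma$ is trivial. As $\Sigma$ normalizes $N$, the groups $G=N\Sigma$ and $H=N\Pi$ satisfy (i).

For a monomial $u^\ell=\prod u_{j,i}^{\ell_{j,i}}$, let $S(\ell)$ be the set of those $j$ for which some $\ell_{j,i}$ is prime to $p$. The substitution $(\ref{EqScale})$ multiplies $u^\ell$ by $1+\ell_{j,i}\tau_j$. Thus
\begin{equation}\label{EqInvN}
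\Sym(V)^N=\bigoplus_\ell\,\{\Phi\in\KK\mid\tau_j\Phi=0\ \text{for all}\ j\in S(\ell)\}\,u^\ell.
\end{equation}

\begin{claim}\label{ClaimUpper}
$\beta(H,V)\le L+(p-1)D$.
\end{claim}

\begin{proof}
By $(\ref{EqInvN})$ and Proposition \ref{PropProduct}, we have
\[ \Sym(V)^H=\bigoplus_\ell\Bigl(\prod_{j\in S(\ell)}\fa_j\Bigr)u^\ell, \]
where the empty product is $\KK^\Pi$. So this algebra is generated by $\KK^\Pi$, the powers $u_{j,i}^p$, and the sets $\fa_j\,\mu$, where $\mu$ is a monomial in $u_{j,1},\dots,u_{j,D}$ with exponents less than $p$. Such a monomial has degree at most $(p-1)D$, and the claim follows from the choice of $L$.
\end{proof}

\begin{claim}\label{ClaimLower}
$\beta(G,V)\ge m+m(p-1)D$.
\end{claim}

\begin{proof}
For $\Phi\in\KK^\Sigma$, write $\sum_T\tau_Tf_T$ for its image in $R_0\otimes P$. If $T\ne J$, then $f_T$ is $\Sigma$-invariant and has an invariant $j$-witness for some $j$, by Claim \ref{ClaimK}. Since $\tr\,\bar f_T=n\bar f_T$, Proposition \ref{PropWitness} (1) gives
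\begin{equation}\label{EqVanish}
\varphi(\bar f_T)=0\qquad(T\ne J).
\end{equation}

Put $\mathbf{u}=\prod_{j,i}u_{j,i}^{p-1}$. Define an additive map $\Theta\colon\Sym(V)^G\rightarrow k$ by taking the coefficient $\Phi\in\KK^\Sigma$ of $\mathbf{u}$, and then taking $\varphi(\bar f_J)$. The element
\[ \tau_J\,\tr(x_J)\,\mathbf{u} \]
is a $G$-invariant of degree $m+m(p-1)D$, and $\Theta$ sends it to $1$. So it suffices to show that $\Theta$ kills the product of any two homogeneous $G$-invariants of positive degree.

We may assume these are $\Phi'u^{\ell'}$ and $\Phi''u^{\ell''}$, with $u^{\ell'}u^{\ell''}=\mathbf{u}$. Define $f'_T$ and $f''_T$ from $\Phi'$ and $\Phi''$ as above. By Proposition \ref{PropPhi} (2) and $(\ref{EqVanish})$, the value of $\Theta$ on the product is
\[ \sum_{T\subseteq J}\varphi(\bar f'_T\,\bar f''_{J\setminus T})=\varphi(\bar f'_J)\,f''_\emptyset(0)+f'_\emptyset(0)\,\varphi(\bar f''_J). \]
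If $\ell'=0$, then $\Phi'$ has positive degree, so $f'_\emptyset(0)=0$. If $\ell'\ne0$, then $S(\ell')\ne\emptyset$, since all entries of $\ell'$ are less than $p$. In this case $\tau_j\Phi'=0$ for some $j$, which forces $f'_\emptyset=0$. In the same way $f''_\emptyset(0)=0$, and the value is zero.
\end{proof}

The number $L$ does not depend on $D$. So the ratio of the bounds in Claims \ref{ClaimLower} and \ref{ClaimUpper} tends to $m>\gamma$ as $D$ grows, and (ii) holds for large $D$.
\end{proof}

\begin{cor}\label{CorSharp}
Let $p$ be a prime not dividing $n$. The following are equivalent.
\begin{enumerate}
\item The inequality $(\ref{EqRel})$ holds for all linear actions of finite groups over $\Fp$-algebras, and all subgroups of index $n$.
\item $p>n$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{MainThm} shows that (1) implies (2). The converse is classical, and we recall the argument. Put $A=\Sym(V)$. An element $f\in A^G$ homogeneous of degree greater than $n\beta(H,V)$ is a sum of products $a_1\cdots a_{n+1}$ with $a_i\in A^H_+$. We have
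\[ \sum_{\pi\in\mathfrak{S}_{n+1}}\mathrm{sgn}(\pi)\prod_{C\ \text{a cycle of}\ \pi}\tr_H^G\Bigl(\prod_{i\in C}a_i\Bigr)=0, \]
since the left hand side is the sum of $\prod_ig_ia_i$ over all $(n+1)$-tuples of distinct cosets $g_iH$. The cycles of length $n+1$ contribute $\pm n!\,\tr_H^G(a_1\cdots a_{n+1})$, and the other terms lie in $(A^G_+)^2$. Thus $f=n^{-1}\tr_H^G(f)\in(A^G_+)^2$.
\end{proof}

\section{A bound for arbitrary subgroups}\label{SecRepair}

We return to an arbitrary ring $R$, a finite group $G$, and a linear action of $G$ on a free $R$-module $V$ of finite rank. For $H\le G$, let $RH$ denote the regular representation.

\begin{thm}\label{ThmRepair}
If $H\le G$ is any subgroup whose index $n$ is invertible in $R$, then
\[ \beta(G,V)\ \le\ (n-1)\,\beta(H,V)+\beta(H,V\oplus RH)\ \le\ n\,\beta(H,V\oplus RH). \]
\end{thm}

\begin{proof}
Put $A=\Sym(V)$, $\beta=\beta(H,V)$ and $\beta'=\beta(H,V\oplus RH)$. We may assume $\beta'$ is finite. We have $\Sym(V\oplus RH)=A[Q]$, where $Q$ is the free monoid on variables $z_h$ $(h\in H)$. Sending these variables to $0$ gives a surjection $A[Q]^H\rightarrow A^H$. Thus $\beta\le\beta'$, which is the second inequality.

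The Dress construction $A[Q]^H$ contains $A^K$ as a summand for every $K\le H$. This has the following consequence.

\begin{claim}\label{ClaimModule}
If $K\le H$ and $d\ge\beta'$, then $A^K_d\subseteq A^H_+A^K$.
\end{claim}

\begin{proof}
We use induction on $|K|$. For $U\subseteq K$, put $z_U=\prod_{h\in U}z_h$. The stabilizer of $z_K$ in $H$ is $K$. By Remark \ref{RemDress}, any $a\in A^K_d$ is the coefficient of $z_K$ in an $H$-invariant of degree $d+|K|>\beta'$. So $a$ is a sum of coefficients of $z_K$ in products $f'f''$ of homogeneous $H$-invariants of positive degree. Such a coefficient is
\[ \sum_{U\subseteq K}f'_U\,f''_{K\setminus U}, \]
where $f'_U,f''_U\in A$ denote the coefficients of $z_U$. The terms with $U=\emptyset$ or $U=K$ lie in $A^H_+A^K$. The group $K$ permutes the other subsets $U$ and fixes none of them. So the other terms add up to a sum of transfers $\tr_{K'}^K(a')$ with $K'\lneq K$ and $a'\in A^{K'}_d$. These lie in $A^H_+A^K$ by induction.
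\end{proof}

\begin{claim}\label{ClaimHilbert}
If $K\le H$ and $d>(n-1)\beta+\beta'$, then $A^K_d\subseteq A^G_+A^K_+$.
\end{claim}

\begin{proof}
Again we use induction on $|K|$. Let $c_1,\dots,c_s$ be the fixed points of $K$ on $G/H$, and let $H_i$ be the stabilizer of $c_i$ in $G$. Each $H_i$ is a conjugate of $H$ containing $K$. By Claim \ref{ClaimModule} and conjugation, a homogeneous element of $A^K$ of degree at least $\beta'$ is a sum of products $xa$, where $a\in A^K$, and $x\in A^{H_i}$ is homogeneous with $1\le\deg x\le\beta$.

Since $s\le n$, we can apply this for $i=1,\dots,s$ in turn. Thus $A^K_d$ is spanned by products
\[ x_1\cdots x_s\,a\qquad(x_i\in A^{H_i}_+,\ a\in A^K) \]
of homogeneous elements, with $\deg a\ge d-n\beta>0$. For $c=gc_i\in G/H$ put $x_i(c)=gx_i$, and consider
\begin{equation}\label{EqBenson}
\begin{split}
\sum_{c\in G/H}a\prod_{i=1}^s\bigl(x_i-x_i(c)\bigr)={}&n\,x_1\cdots x_s\,a\\
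&+\sum_{\emptyset\ne U\subseteq\{1,\dots,s\}}(-1)^{|U|}\Bigl(\sum_{c\in G/H}\prod_{i\in U}x_i(c)\Bigr)\,a\prod_{i\notin U}x_i.
\end{split}
\end{equation}
The sum over $U$ lies in $A^G_+A^K_+$. On the left hand side, the terms with $c=c_1,\dots,c_s$ vanish. The group $K$ permutes the other $c$ and fixes none of them. So the left hand side is a sum of transfers of elements of degree $d$ from proper subgroups of $K$, and lies in $A^G_+A^K_+$ by induction. As $n$ is invertible, $x_1\cdots x_sa\in A^G_+A^K_+$.
\end{proof}

Now let $f\in A^G_d$ with $d>(n-1)\beta+\beta'$. Claim \ref{ClaimHilbert} for $K=H$ gives $f\in A^G_+A^H_+$. Hence $f=n^{-1}\tr_H^G(f)\in(A^G_+)^2$, and the first inequality follows.
\end{proof}

\begin{rem}
Theorem \ref{MainThm} shows that the summand $RH$ cannot be deleted from Theorem \ref{ThmRepair}. On the other hand, Theorem \ref{ThmRepair} gives $(\ref{EqRel})$ whenever $\beta(H,V\oplus RH)=\beta(H,V)$. So in any counterexample over a field, adding one regular representation would have to increase the Noether number of $H$.
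\end{rem}

\end{document}
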